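\documentclass[12pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\QQ{\overline{\mathbb Q}}
\def\FF{\overline{\mathbb F}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Height growth of periodic points]{On the height growth of periodic points of automorphisms of affine three-space}
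\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzawa and Sano found an automorphism of $\A^3$ whose isolated periodic points have unbounded height. We determine all automorphisms of $\A^3$ with this property that preserve a fibration: they are the non-split extensions $(g,az+\f)$ of H\'enon maps $g$, with $a$ not a root of unity. Each of them has only finitely many periodic points of bounded height over $\QQ$, and almost all of its $n$-periodic points have height $(h(a)+o(1))n$. We also give a quadratic example preserving no fibration, and we prove unboundedness for non-split affine extensions of every cohomologically hyperbolic map.
\end{abstract}

\subjclass[2020]{Primary 37P30; Secondary 37P55, 14R10}
\keywords{Periodic points, heights, H\'enon maps, polynomial automorphisms}

\maketitle
\tableofcontents

\section{Introduction}

By Northcott's theorem, the periodic points of an endomorphism of $\P^N_{\QQ}$ of degree at least two have bounded height. Silverman proposed an analogue for automorphisms of affine space. Call a periodic point $P$ of a map $f$ \emph{isolated} if it is an isolated point of the fixed locus of $f^n$ whenever $f^n(P)=P$.

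\begin{conjecture}[{\cite[Conjecture 7.21]{Sil07}}]\label{conj}
The isolated periodic points of an automorphism of $\A^N_{\QQ}$ of degree at least two have bounded height.
\end{conjecture}

Denis \cite{Den95} proved this for $N=2$, and Marcello \cite{Mar00} proved it for regular automorphisms. Matsuzawa and Sano \cite[Theorem 1.3]{MS} disproved it for $N=3$ with the map
\begin{equation}\label{eq:MS}
(x,y,z)\longmapsto (y,\ x+y-y^3,\ 2z-y).
\end{equation}
For each $n=2\cdot 3^r$ they produce an $n$-periodic orbit whose points have height at least $\frac23(r+1)\log 3$, which is of order $\log n$. Their argument depends on the additivity of $y-y^3$ in characteristic $3$.

We ask which maps behave in this way, how many of their periodic points have large height, and how large the height is. The following class of maps turns out to be the relevant one.

\begin{definition}
A \emph{H\'enon map} is an automorphism $g$ of $\A^2_{\QQ}$ with first dynamical degree $d_1(g)>1$. A \emph{H\'enon extension} is an automorphism
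\[
f\colon \A^2\times\A^1\longrightarrow\A^2\times\A^1,\qquad (Q,z)\longmapsto (g(Q),\ az+\f(Q)),
\]
where $g$ is a H\'enon map, $a\in\QQ^\times$ is not a root of unity, and $\f$ is a polynomial. It is \emph{split} if $\f=\psi\circ g-a\psi$ for some polynomial $\psi$.
\end{definition}

The map \eqref{eq:MS} is a non-split H\'enon extension with $a=2$; see Section \ref{sec:prelim}. We write $h$ for the naive logarithmic height and $\Per_n(f)$ for the set of $\QQ$-points fixed by $f^n$.

\begin{theorem}\label{thm:main}
Let $f$ be a non-split H\'enon extension and let $d=d_1(g)$. Then the following hold.
\begin{enumerate}
\item For every $B$, the number $N_f(B)$ of periodic points $P\in\A^3(\QQ)$ with $h(P)\le B$ is finite. Moreover,
\[
\frac{\log d}{h(a)}\le\liminf_{B\to\infty}\frac{\log N_f(B)}{B}\le\limsup_{B\to\infty}\frac{\log N_f(B)}{B}<\infty .
\]
\item We have $h(P)\le n\,h(a)+\log n+O(1)$ for all $P\in\Per_n(f)$. For every $\e>0$,
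\[
\lim_{n\to\infty}\frac{\#\{P\in\Per_n(f)\mid h(P)\ge (h(a)-\e)n\}}{\#\Per_n(f)}=1 .
\]
\end{enumerate}
\end{theorem}

No bound on the period or on the field of definition is imposed in (1). Thus the height tends to infinity along \emph{every} sequence of distinct periodic points. For the map \eqref{eq:MS}, part (2) says that almost all $n$-periodic points have height $(\log 2+o(1))n$. One cannot replace ``almost all'' by ``all'', even for points of exact period $n$ (Remark \ref{rem:half}).

The two parts have different proofs. For (1), we map $\A^3$ to a hypersurface in $\A^4$ whose equation has two coefficients with ratio a high power of $a$. Points of small height on it must satisfy a second equation of controlled degree. For (2), we follow \cite{MS} in looking at the denominator $1-a^n$ of the last coordinate, but we treat its prime factors simultaneously. An estimate of Littlewood--Offord type shows that the numerator rarely cancels them.

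An automorphism $f$ of $\A^3$ is \emph{imprimitive} if there are dominant rational maps $\pi\colon\A^3\dashrightarrow W$ and $\theta\colon W\dashrightarrow W$ with $\dim W\in\{1,2\}$ and $\pi\circ f=\theta\circ\pi$. Otherwise it is \emph{primitive}. Among imprimitive maps, Theorem \ref{thm:main} accounts for every failure of Conjecture \ref{conj}.

\begin{theorem}\label{thm:class}
For an imprimitive automorphism $f$ of $\A^3_{\QQ}$, the following are equivalent.
\begin{enumerate}
\item The isolated periodic points of $f$ have unbounded height.
\item The isolated periodic points of $f$ are Zariski dense.
\item The map $f$ is conjugate in $\operatorname{Aut}(\A^3_{\QQ})$ to a non-split H\'enon extension.
\end{enumerate}
\end{theorem}

There are also primitive counterexamples, already in the smallest possible degree and dimension.

\begin{theorem}\label{thm:prim}
The automorphism $f(x,y,z)=(y,\ x-y^2+z,\ 2z-y)$ is primitive. Each set $\Per_n(f)$ is finite, and for $n\ge2$ the average height of its points is at least $\frac14\log(2^n-1)$.
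\end{theorem}

Our last result holds in every dimension. A dominant rational self-map $g$ of a projective variety $X$ of positive dimension is \emph{cohomologically hyperbolic} if exactly one of its dynamical degrees $d_0(g),\dots,d_{\dim X}(g)$ is maximal. By \cite[Theorem 1.8]{MS} and Xie's density theorem (Theorem \ref{thm:xie}(2) below), such a map has a Zariski dense union of periodic orbits of bounded height. We show that an affine extension with multiplier of infinite order never has this property.

\begin{theorem}\label{thm:general}
Let $g\colon X\dashrightarrow X$ be a cohomologically hyperbolic map over $\QQ$. Let $\f\in\QQ(X)$, and suppose that $a\in\QQ^\times$ is not a root of unity. On $X\times\A^1$, set $f(x,z)=(g(x),az+\f(x))$ and use the height $h_H(x)+h(z)$, where $H$ is ample.
\begin{enumerate}
\item For every $B$ there are $k\ge1$ and a non-empty Zariski open set $W\subset X\times\A^1$ such that, for each $P\in W(\QQ)$, the points $P,f(P),\dots,f^k(P)$ are defined and one of them has height greater than $B$.
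\item Suppose that $\f\ne\psi\circ g-a\psi$ for all $\psi\in\QQ(X)$. Then the isolated periodic points of $f$ in any non-empty Zariski open set have unbounded height.
\end{enumerate}
\end{theorem}

We will use two known facts about cohomologically hyperbolic maps. The first goes back to \cite{MW,Xie}; the form given here is derived in the proof of \cite[Theorem 1.8]{MS}. The second is proved in the section of \cite{Xie} on periodic points.

\begin{theorem}[Matsuzawa--Wang, Xie]\label{thm:xie}
Let $g\colon X\dashrightarrow X$ be cohomologically hyperbolic and let $H$ be ample. Write $H_j=(g^j)^*H$, the pull-back being taken on a birational model on which $g^j$ becomes a morphism to $X$.
\begin{enumerate}
\item There are an integer $q\ge1$ and real numbers $\alpha>1>\beta\ge0$ such that $H_{2q}+\alpha\beta H_0-(\alpha+\beta)H_q$ is big.
\item For every non-empty Zariski open set $V\subset X$, the periodic points whose orbit lies in $V$ are Zariski dense. If $V$ is small enough, they are isolated.
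\end{enumerate}
\end{theorem}

\medskip
\noindent{\bf Further questions.}
Theorem \ref{thm:main} determines the order of $\log N_f(B)$ but not the leading constant. Theorem \ref{thm:class} does not classify primitive maps. We have not settled the following.

\begin{question}
\begin{enumerate}
\item In Theorem \ref{thm:main}, does $B^{-1}\log N_f(B)$ tend to $(\log d)/h(a)$?
\item Let $f$ be a primitive automorphism of $\A^3_{\QQ}$ with $d_1(f)=d_2(f)$ whose isolated periodic points are Zariski dense. Must their height be unbounded?
\end{enumerate}
\end{question}

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:prelim} puts H\'enon extensions into a normal form. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:finite} and \ref{sec:typical}. Section \ref{sec:class} contains the proofs of Theorems \ref{thm:class} and \ref{thm:prim}, and Section \ref{sec:general} that of Theorem \ref{thm:general}.

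\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item Varieties are irreducible and reduced, and are defined over $\QQ$ unless we say otherwise.
\item For each place $v$ of a number field $K$ we fix an absolute value $|\ |_v$ on $\QQ$ that induces $v$ and extends a standard absolute value of $\Q$. We put $n_v=[K_v:\Q_v]/[K:\Q]$. For finite $v$, the residue field of $(\QQ,|\ |_v)$ is denoted by $\FF_v$.
\item For $P\in\A^r(\QQ)$, $|P|_v$ is the largest absolute value of a coordinate. If a finite set $\Sigma\subset\A^r(\QQ)$ is stable under $\operatorname{Gal}(\QQ/K)$, then
\begin{equation}\label{eq:height}
\sum_{P\in\Sigma}h(P)=\sum_v n_v\sum_{P\in\Sigma}\log^+|P|_v .
\end{equation}
\item The letter $C$ denotes a constant which may change from line to line.
\end{itemize}

\section{H\'enon extensions and their periodic points}\label{sec:prelim}

In this section we fix coordinates and prove the upper bounds for heights. By \cite{FM}, a H\'enon map is conjugate to a composition $g=g_s\circ\dots\circ g_1$ with
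\[
g_i(x,y)=(y,\ p_i(y)-\delta_ix),\qquad e_i:=\deg p_i\ge2,\quad \delta_i\ne0 .
\]
We assume that $g$ has this form. Then $d=e_1\cdots e_s$ and $\deg g^m=d^m$. Extend $p_i,\delta_i,e_i$ to all $i\in\Z$ with period $s$. Let $R=\QQ[x_0,x_1]$ be the coordinate ring of $\A^2$, and define $x_i\in R$ for $i\in\Z$ by
\begin{equation}\label{eq:rec}
x_{i+1}+\delta_ix_{i-1}=p_i(x_i).
\end{equation}
Then $x_i\circ g=x_{i+s}$. The map $Q\mapsto(x_i(Q))_i$ identifies $\Per_n(g)$ with the set of common zeros of the polynomials
\[
F_i=p_i(X_i)-X_{i+1}-\delta_iX_{i-1}\qquad(i\in\Z/sn\Z)
\]
in the variables $X=(X_i)_{i\in\Z/sn\Z}$.

A \emph{reduced exponent} is a finitely supported sequence of integers $\mu=(\mu_i)_{i\in\Z}$ with $0\le\mu_i<e_i$. We put $x^\mu=\prod x_i^{\mu_i}$ and define the shift $\tau$ by $(\tau\mu)_i=\mu_{i-s}$, so that $x^\mu\circ g=x^{\tau\mu}$. For quadratic H\'enon maps, the description of $R$ by such monomials is due to Bousch \cite{Bou}.

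\begin{lemma}\label{lem:basis}
The monomials $x^\mu$ with $\mu$ reduced form a basis of $R$. The expansion of a polynomial of degree at most $D$ involves only the $x_i$ with $|i|\le\log_2(2D)$. Moreover, $\#\Per_n(g)\le d^n$.
\end{lemma}

\begin{proof}
Using \eqref{eq:rec}, replace $x_i^{e_i}$ by a linear combination of $x_{i\pm1}$ and lower powers of $x_i$. This lowers the number of factors of a monomial, so the process ends with reduced monomials. It does not increase the weight $\sum\mu_i2^{|i|}$, which is at most $2D$ for a monomial of degree at most $D$ in $x_0,x_1$.

The leading monomials $X_i^{e_i}$ of the $F_i$ are pairwise coprime, so the $F_i$ form a Gr\"obner basis. Hence the $d^n$ reduced monomials in $X$ form a basis of $\QQ[X]/(F_i)_i$. For large $n$, the homomorphism from $R$ to this ring given by $x_i\mapsto X_i$ sends any given finite set of the $x^\mu$ to distinct basis elements. This proves linear independence.
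\end{proof}

\begin{lemma}\label{lem:max}
Suppose that $g_1,\dots,g_s$ are defined over a number field $K$. There are constants $C_v\ge1$, equal to $1$ for almost all $v$, such that
\[
\max_{j\le i\le k}|x_i(Q)|_v\le\max\{C_v,|x_j(Q)|_v,|x_k(Q)|_v\}
\]
for all $j\le k$ and all points $Q$ over a valued extension of $(K,v)$. If $Q$ is periodic, then $|x_i(Q)|_v\le C_v$ for all $i$.
\end{lemma}

\begin{proof}
Choose $C_v$ so that $|p_i(t)|_v>|t'+\delta_it''|_v$ whenever $|t|_v>C_v$ and $|t'|_v,|t''|_v\le|t|_v$. Since $e_i\ge2$, this is possible, and $C_v=1$ works for almost all $v$. By \eqref{eq:rec}, the sequence $|x_i(Q)|_v$ has no local maximum exceeding $C_v$.
\end{proof}

In particular, the periodic points of $g$ have bounded height. Therefore conjugating $g$, or replacing $z$ by $z-\psi$ with $\psi\in R$, changes the heights of the periodic points of a H\'enon extension $f$ by a bounded amount. The second operation subtracts $\psi\circ g-a\psi$ from $\f$. It allows us to remove the constant term of $\f$ and to exchange $x^{\tau\mu}$ with $ax^\mu$. So we may assume that
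\begin{equation}\label{eq:normal}
\f=\sum_{\mu\in\E}c_\mu x^\mu,\qquad c_\mu\ne0,
\end{equation}
where $\E$ is a finite set of non-zero reduced exponents lying in distinct $\tau$-orbits, all supported in $[1,sw]$ for some integer $w\ge1$.

If $\E$ is empty, then $f$ is split. If $\mu\in\E$, consider the linear form on $R$ sending $x^{\tau^i\mu}$ to $a^i$ and the other basis elements to $0$. It kills every $\psi\circ g-a\psi$ but not $\f$, so $f$ is non-split. This applies to \eqref{eq:MS}, where $\f=-x_1$.

Until the end of Section \ref{sec:typical}, $f$ is non-split, $\f$ has the form \eqref{eq:normal}, and $K$ is a number field containing all coefficients. We have $f^m(Q,z)=(g^m(Q),a^mz+\zeta_m(Q))$, where
\begin{equation}\label{eq:zeta}
\zeta_m=\sum_{i=0}^{m-1}a^{m-1-i}\f\circ g^i=\sum_{i=0}^{m-1}\sum_{\mu\in\E}a^{m-1-i}c_\mu x^{\tau^i\mu}.
\end{equation}
As in \cite[Lemma 2.2]{MS}, each $Q\in\Per_n(g)$ lies below exactly one periodic point of $f$, namely
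\begin{equation}\label{eq:lift}
\bigl(Q,\ \zeta_n(Q)/(1-a^n)\bigr)\in\Per_n(f).
\end{equation}
Thus $\#\Per_n(f)=\#\Per_n(g)$, and all periodic points of $f$ are isolated.

Let $\Sigma_n$ be the set of $Q\in\Per_n(g)$ at which $1$ is not an eigenvalue of the differential of $g^n$. Bedford, Lyubich and Smillie \cite[Corollary 1]{BLS} proved that, over $\C$, the number of saddle points of $g$ of exact period $n$ is asymptotic to $d^n$. Hence
\begin{equation}\label{eq:BLS}
\#\Sigma_n\sim\#\Per_n(f)\sim d^n .
\end{equation}

\begin{lemma}\label{lem:upper}
There is a constant $C$ such that, for all $n\ge1$, $j\ge0$ and $P\in\Per_n(f)$,
\[
h(P)\le n\,h(a)+\log n+C,\qquad h(f^j(P))\le h(P)+\log(j+1)+C .
\]
The term $\log(j+1)$ can be omitted if no conjugate of $a$ lies on the unit circle.
\end{lemma}

\begin{proof}
Only the last coordinate needs to be estimated. By Lemma \ref{lem:max}, we have $|\f|_v\le M_v$ at all periodic points of $g$, where $M_v\ge1$ and $M_v=1$ for almost all $v$. Put $\epsilon_v=1$ for archimedean $v$ and $\epsilon_v=0$ otherwise. Both $|\zeta_n(Q)|_v$ and $|1-a^n|_v$ are at most $(2n)^{\epsilon_v}M_v\max\{1,|a|_v\}^n$. The first inequality now follows from \eqref{eq:lift}.

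Let $z_j$ be the last coordinate of $f^j(P)$, so that $|z_{j+1}-az_j|_v\le M_v$. At the finitely many places with $|a|_v\ne1$, taking maxima over the orbit gives $|z_j|_v\le M_v/\bigl|1-|a|_v\bigr|$. At the other places, $\max\{1,|z_j|_v\}\le(j+1)^{\epsilon_v}M_v\max\{1,|z_0|_v\}$. We apply these bounds to all conjugates of $P$ over $K$ and use \eqref{eq:height}.
\end{proof}

\section{Finiteness of periodic points of bounded height}\label{sec:finite}

This section is devoted to Theorem \ref{thm:main}(1). We begin with an elementary and effective substitute for Zhang's inequality between the height of a variety and its essential minimum \cite{Zh95}. It will be used again in Section \ref{sec:general}.

\begin{lemma}\label{lem:interp}
Let $\Phi\in\QQ[Y_1,\dots,Y_b,T]$ have degree $e\ge1$ in $T$ and total degree $D\le\rho e$. Let $\gamma\in\QQ^\times$, $B\ge0$ and $r=b+2$, and put $\widetilde\Phi(Y,Z,Z')=\Phi(Y,Z'-\gamma Z)$. Suppose that
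\[
h(\gamma)>2^{r+1}\rho(B+r).
\]
Then there is a polynomial $\Psi(Y,Z,Z')$ of degree at most $2D$, not divisible by $\widetilde\Phi$, that vanishes at every zero of $\widetilde\Phi$ in $\A^r(\QQ)$ of height at most $B$.
\end{lemma}

\begin{proof}
Let $V_k$ be the space of polynomials of degree at most $k$ in the $r$ variables. Put $u=\dim V_D$ and $t=\dim V_{2D}-u$. Then $t\le2^ru$ and $\log t\le r\log(2D+1)\le2Dr$.

Suppose that $\Psi$ does not exist. Then we can choose $t$ zeros of $\widetilde\Phi$ of height at most $B$ such that the evaluation map $V_{2D}\to\QQ^t$ has kernel $\widetilde\Phi V_D$. Let $M$ be its matrix in the basis of monomials. Let $M'$ be the matrix whose rows are the coefficient vectors of the products of $\widetilde\Phi$ with the monomials of $V_D$. By Pl\"ucker duality, the maximal minors of $M'$ agree with the complementary maximal minors of $M$, up to signs and a common non-zero factor.

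Fix a monomial order, and let $c\,\mathbf m$ be the leading term of $\widetilde\Phi$. The columns of $M'$ indexed by the monomials of $\mathbf mV_D$ form a triangular matrix with determinant $c^u$. Now compare the lexicographic orders with $Z>Z'>Y_1>\dots>Y_b$ and with $Z'>Z>Y_1>\dots>Y_b$. The two leading coefficients have ratio $(-\gamma)^e$. Hence $\gamma^{eu}$ is, up to sign, the ratio of two maximal minors of $M$. Expanding these determinants, we obtain
\[
eu\,h(\gamma)\le 2DBt+\log t!\le 2^ru\cdot2D(B+r).
\]
Since $D\le\rho e$, this contradicts the hypothesis.
\end{proof}

\begin{remark}\label{rem:nonzero}
We will take for $\Phi$ an irreducible polynomial with $\Phi(y,\zeta)=0$, where $y=(y_1,\dots,y_b)$, $\zeta$ and $z$ are rational functions on a variety and $y_1,\dots,y_b,z$ are algebraically independent. Then $\widetilde\Phi$ is irreducible and generates the ideal of relations among $y$, $z$ and $\gamma z+\zeta$. So $\Psi(y,z,\gamma z+\zeta)\ne0$.
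\end{remark}

The next lemma lets us pass from one equation to a finite set.

\begin{lemma}\label{lem:coprime}
There is $c_0>0$ such that the following hold for all $D\ge2$ and all integers $k\ge c_0\log D$.
\begin{enumerate}
\item If $u\in R$ is non-zero of degree at most $D$, then $u$ and $u\circ g^k$ are coprime.
\item If $G\in R[z]$ is non-zero of total degree at most $D$, then $G$ and $G\circ f^k$ have no common factor of positive degree in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\log_2(2D)$ and $i=\lfloor k/2\rfloor$. Choose $c_0$ so that the intervals
\[
[-\ell,\ell],\qquad[si+1,si+sw],\qquad[sk-\ell,sk+\ell]
\]
are disjoint. By Lemma \ref{lem:basis},
\begin{equation}\label{eq:const}
u_1\in R,\quad \deg u_1\le D,\quad\deg(u_1\circ g^k)\le D\quad\Longrightarrow\quad u_1\text{ is constant}.
\end{equation}
A common factor of $u$ and $u\circ g^k$ has the form $u_1\circ g^k$ with $u_1\mid u$. So (1) follows.

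Suppose that (2) fails. Then $G_1=G_2\circ f^k$ for some factors $G_1,G_2$ of $G$ of positive degree in $z$. Let $\psi_j\in\Frac R$ be the mean of the roots of $G_j$ as a polynomial in $z$. Then
\[
\psi_2\circ g^k-a^k\psi_1=\zeta_k .
\]
In lowest terms, the numerator and denominator of $\psi_j$ have degree at most $D$. If $u_1$ is the denominator of $\psi_2$, then $u_1\circ g^k$ is that of $\psi_1$. By \eqref{eq:const}, both $\psi_j$ are polynomials. Every reduced monomial on the left-hand side is therefore supported in the first or the third interval. But by \eqref{eq:zeta}, the monomial $x^{\tau^i\mu}$ occurs in $\zeta_k$ for each $\mu\in\E$, and it is non-constant and supported in the second interval. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:upper}, we have $N_f(B)\ge\#\Per_n(f)$ whenever $nh(a)+\log n+C\le B$. Together with \eqref{eq:BLS}, this gives the lower bound.

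For the upper bound, let $m$ be a large integer. The constants below are independent of $m$ and $B$. Put $y=(x_0,x_{sm+1})$ and $\rho=\deg\f\ge1$. Embed $\QQ$ in $\C$. By Lemma \ref{lem:max}, we have $|x_i|\le\max\{C,|y|\}$ on $\C^2$ for $0\le i\le sm+1$. Thus $y\colon\C^2\to\C^2$ is proper, and so it has finite fibers. Its degree is at most $d^m$ by B\'ezout's theorem.

Let $\Phi(y,T)$ be the monic minimal polynomial of $\zeta_m$ over $\QQ(y)$, of degree $e\le d^m$. At a general value of $y$, its roots are values of $\zeta_m$ on the fiber, so they grow at most like $(1+|y|)^\rho$. The coefficient of $T^{e-j}$ is therefore a polynomial in $y$ of degree at most $\rho j$. Hence $\Phi$ is an irreducible polynomial of total degree at most $\rho e$.

We apply Lemma \ref{lem:interp} with $r=4$, $\gamma=a^m$ and the height bound $B_m=m\,h(a)/(64\rho)$. Its hypothesis holds for large $m$. By Remark \ref{rem:nonzero},
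\[
G=\Psi(y,z,a^mz+\zeta_m)\in R[z]
\]
is non-zero, and $\deg G\le\exp(Cm)$. The four arguments of $\Psi$, evaluated at $P$, are coordinates of $P$ or of $f^m(P)$. Therefore
\begin{equation}\label{eq:vanish}
h(P)+h(f^m(P))\le B_m\quad\Longrightarrow\quad G(P)=0 .
\end{equation}

By Lemma \ref{lem:coprime}(2), there is $k\le Cm$ such that the ideal $(G,G\circ f^k)$ contains a non-zero $u\in R$ of degree at most $\exp(Cm)$. Indeed, we take $u=G$ if $G\in R$, and the resultant with respect to $z$ otherwise. By Lemma \ref{lem:coprime}(1), there is $k'\le Cm$ such that $u$ and $u\circ g^{k'}$ are coprime. These two polynomials have at most $\exp(Cm)$ common zeros.

Now let $B\ge1$ and $m=\lceil c_1B\rceil$, where $c_1$ is a large constant. Let $P=(Q,z)$ be periodic with $h(P)\le B$. If $c_1$ is large enough, Lemma \ref{lem:upper} gives
\[
h(f^j(P))\le B+\log m+C\le B_m/2\qquad(0\le j\le m+k+k').
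\]
By \eqref{eq:vanish}, $G$ vanishes at $f^j(P)$ for $j=0,k,k',k+k'$. Thus $Q$ is a common zero of $u$ and $u\circ g^{k'}$. Since $Q$ determines $P$, we get $N_f(B)\le\exp(CB)$.
\end{proof}

\begin{remark}
Counting the conjugates of $P$ over $K$, we find $c>0$ such that $h(P)\ge c\log[K(P):K]-C$ for every periodic point $P$. If no conjugate of $a$ lies on the unit circle, as for \eqref{eq:MS}, then Lemma \ref{lem:upper} lets us count the orbit of $P$ instead. In that case \emph{every} point of exact period $n$ has height at least $c\log n-C$.
\end{remark}

\section{The height of a typical periodic point}\label{sec:typical}

We now prove Theorem \ref{thm:main}(2). The task is to show that the fraction in \eqref{eq:lift} is nearly in lowest terms for most $Q$.

Fix a finite set $S$ of places of $K$ containing the archimedean ones. We take it so large that, for $v\notin S$, we have $C_v=1$ and all of $a$, $\delta_i$, $c_\mu$ and the non-zero coefficients of the $p_i$ are $v$-units. Put
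\[
Z_n=\sum_{i=0}^{n-1}\sum_{\mu\in\E}a^{n-1-i}c_\mu X^{\tau^i\mu},
\]
with indices of variables read modulo $sn$. The value of $Z_n$ at $Q\in\Per_n(g)$ is $\zeta_n(Q)$. For $v\notin S$, let
\[
\kappa(n,v)=\dim_{\FF_v}\FF_v[X]/(F_1,\dots,F_{sn},Z_n).
\]
The following is an analogue, with multiplicities, of the Littlewood--Offord inequality. The use of $\mathfrak{sl}_2$-representations for such bounds is modeled on Stanley's work \cite{St80}.

\begin{lemma}\label{lem:LO}
For every $\e>0$ there are a finite set of places $S_\e\supset S$ and an integer $n_\e$ such that $\kappa(n,v)\le\e d^n$ for all $n\ge n_\e$ and $v\notin S_\e$.
\end{lemma}

\begin{proof}
Write $|\mu|=\sum\mu_i$, and let $\|\mu\|$ be the Euclidean norm. Among the elements of $\E$ with $|\mu|$ maximal, choose $\nu$ with $\|\nu\|$ maximal. Let
\[
M=\Z[X_1,\dots,X_{sw}]/(X_1^{e_1},\dots,X_{sw}^{e_{sw}}),
\]
which is free of rank $d^w$. Multiplication by $X^\nu$ is a non-zero nilpotent operator $\Theta$ on $M$. Let $\Theta_t$ be the operator on $M^{\otimes t}$ obtained by summing the actions of $\Theta$ on the $t$ factors.

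By the Jordan normal form, $\Theta$ is the raising operator of a non-trivial representation of $\mathfrak{sl}_2$ on $M_\Q$. The corank of $\Theta_t$ over $\Q$ is the number of irreducible summands of $M_\Q^{\otimes t}$, that is, the total dimension of the weight spaces of weights $0$ and $1$. Divided by $d^{wt}$, this is the probability that a sum of $t$ independent copies of a bounded non-constant random variable lies in $\{0,1\}$. It tends to $0$ by the central limit theorem. Fix $t$ such that the corank is at most $\e d^{wt}$. The corank is the same modulo all but finitely many primes. Let $S_\e$ consist of $S$ and the places above the exceptional primes, and put $n_\e=3wt$.

Let $n\ge n_\e$ and $v\notin S_\e$. Since $n\ge3w$, the monomials displayed in $Z_n$ are distinct, and their coefficients are non-zero in $\FF_v$. Put $\nu^{(j)}=\tau^{3wj}\nu$ for $0\le j<t$. Give the variables the vector of weights
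\[
\omega=(1,\dots,1)+\eta\sum_{j}\nu^{(j)},
\]
where $\eta>0$ satisfies $\eta\|\mu\|\,\|\nu\|<1$ for all $\mu\in\E$. All weights lie in $[1,2)$, so the part of $F_i$ of highest weight is a non-zero multiple of $X_i^{e_i}$.

The support of $\tau^i\mu$ meets the support of at most one $\nu^{(j)}$. Thus the weight of $X^{\tau^i\mu}$ is $|\mu|+\eta\langle\tau^i\mu,\nu^{(j)}\rangle$ for some $j$. If $|\mu|<|\nu|$, this is less than $|\nu|$. If $|\mu|=|\nu|$, it is at most $|\nu|+\eta\|\nu\|^2$ by the Cauchy--Schwarz inequality, with equality exactly when $\tau^i\mu=\nu^{(j)}$. So the part of $Z_n$ of highest weight is $\sum_jb_jX^{\nu^{(j)}}$, with all $b_j\ne0$. Passing to the initial ideal gives
\[
\kappa(n,v)\le\dim\FF_v[X]\Big/\Bigl(X_1^{e_1},\dots,X_{sn}^{e_{sn}},\ \sum_jb_jX^{\nu^{(j)}}\Bigr).
\]
The $\nu^{(j)}$ have disjoint supports, so we can rescale the variables to make all $b_j$ equal to $1$. The right-hand side is then $d^{n-wt}$ times the corank of $\Theta_t$ over $\FF_v$. This product is at most $\e d^n$.
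\end{proof}

Many periodic points may have the same reduction at $v$, so $\kappa(n,v)$ need not bound the number of $Q$ with $|\zeta_n(Q)|_v<1$. We measure these collisions by the Jacobian $J=\det(\partial F_i/\partial X_j)$. The kernel of the Jacobian matrix at $Q\in\Per_n(g)$ corresponds to the tangent vectors at $Q$ fixed by $g^n$. Hence $J(Q)\ne0$ if and only if $Q\in\Sigma_n$.

\begin{lemma}\label{lem:collision}
Let $v\notin S$ and let $k\ge1$ be an integer. Then the set
\[
T=\{Q\in\Sigma_n\mid |\zeta_n(Q)|_v^k<|J(Q)|_v\}
\]
has at most $k\,\kappa(n,v)$ elements.
\end{lemma}

\begin{proof}
Take a finite extension of $K$ over which all points of $T$ are defined, and let $(\O,\mathfrak m)$ be its valuation ring for $|\ |_v$. By Lemma \ref{lem:max}, evaluation gives a homomorphism $\O[X]\to\O^T$. Let $A$ be its image, and let $\mathbf 1_Q\in\O^T$ be the indicator function of $Q$.

For $Q\in T$, write $F_i=\sum_jF_{ij}\cdot(X_j-x_j(Q))$ with $F_{ij}\in\O[X]$, and form the B\'ezoutian $\Delta=\det(F_{ij})$. Then $\Delta(Q)=J(Q)$. At any other $Q'\in T$, the matrix $(F_{ij}(Q'))$ kills the non-zero vector $(x_j(Q')-x_j(Q))_j$, so $\Delta(Q')=0$. Thus $J(Q)\mathbf 1_Q\in A$, and $A$ is free of rank $\#T$. The image of $Z_n^k$ is
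\[
\sum_{Q\in T}\frac{\zeta_n(Q)^k}{J(Q)}\cdot J(Q)\mathbf 1_Q\in\mathfrak mA .
\]
So $A/\mathfrak mA$ is a quotient of $(\O/\mathfrak m)[X]/(F_1,\dots,F_{sn},Z_n^k)$. Filtering the latter ring by powers of $Z_n$ shows that its dimension is at most $k\,\kappa(n,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The upper bound is in Lemma \ref{lem:upper}. In view of it and of \eqref{eq:BLS}, it suffices to prove
\begin{equation}\label{eq:avg}
\liminf_{n\to\infty}\frac1{nd^n}\sum_{P\in\Per_n(f)}h(P)\ge h(a).
\end{equation}

Write $\lambda_v=-\log|\ |_v$. For $v\notin S$ and $Q\in\Sigma_n$, both $\lambda_v(J(Q))$ and $\lambda_v(1-a^n)$ are non-negative. Each row of the Jacobian matrix has at most three non-zero entries, and these are bounded by Lemma \ref{lem:max}. Hence $\log|J(Q)|_v\le Cn$ for $v\in S$. The product formula for $\prod_{Q\in\Sigma_n}J(Q)\in K^\times$ gives
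\begin{equation}\label{eq:jac}
\sum_{v\notin S}n_v\sum_{Q\in\Sigma_n}\lambda_v(J(Q))\le C_0nd^n,
\end{equation}
where $C_0$ depends only on $f$ and $S$.

Fix an integer $k\ge2$, and put $\e=k^{-2}$. Let $n\ge n_\e$ and $v\notin S_\e$. By Lemmas \ref{lem:LO} and \ref{lem:collision}, we have $\lambda_v(\zeta_n(Q))\le\lambda_v(J(Q))/k$ for all but at most $d^n/k$ points $Q\in\Sigma_n$. By \eqref{eq:lift},
\begin{equation}\label{eq:local}
\sum_{P\in\Per_n(f)}\log^+|P|_v\ge\Bigl(\#\Sigma_n-\frac{d^n}k\Bigr)\lambda_v(1-a^n)-\frac1k\sum_{Q\in\Sigma_n}\lambda_v(J(Q)).
\end{equation}

Since $a$ is not a root of unity, we have $\log|1-a^n|_v=n\log^+|a|_v+o(n)$ at each fixed place $v$. This is elementary unless $v$ is archimedean and $|a|_v=1$. In that case it is Gelfond's theorem; see \cite[Theorem 3.1]{Ba75} for a stronger bound. The product formula now yields
\[
\sum_{v\notin S_\e}n_v\lambda_v(1-a^n)=\sum_{v\in S_\e}n_v\log|1-a^n|_v=n\,h(a)+o(n).
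\]
Multiply \eqref{eq:local} by $n_v$ and sum over $v\notin S_\e$. By \eqref{eq:height}, \eqref{eq:BLS} and \eqref{eq:jac}, the left-hand side of \eqref{eq:avg} is at least $(1-1/k)h(a)-C_0/k$. Letting $k\to\infty$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:half}
Let $f$ be the map \eqref{eq:MS}, which commutes with $P\mapsto-P$, and let $m$ be a power of $2$. The Gr\"obner basis argument of Lemma \ref{lem:basis} shows that $g^m(Q)=-Q$ has $3^m$ solutions counted with multiplicity. The origin is a simple solution, since the eigenvalues of $g$ there are $(1\pm\sqrt5)/2$. Take another solution $Q$, and put $P=(Q,-\zeta_m(Q)/(1+2^m))$. Then $f^m(P)=-P$, so $P$ has exact period $n=2m$. The estimate in Lemma \ref{lem:upper} gives $h(P)\le\frac12n\log2+\log n+C$. So the exceptional set in Theorem \ref{thm:main}(2) cannot be omitted.
\end{remark}

\section{Automorphisms of \texorpdfstring{$\A^3$}{A3} violating height boundedness}\label{sec:class}

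Here we prove Theorems \ref{thm:class} and \ref{thm:prim}. Note that a map and its iterates have the same isolated periodic points.

\subsection{Imprimitive automorphisms}

\begin{lemma}\label{lem:pencil}
Let $f$ be an automorphism of a variety $Y$ over $\QQ$ or $\C$ whose isolated periodic points are Zariski dense. Then there is no dominant rational map $\pi$ from $Y$ to a smooth projective curve $\Gamma$ such that $\pi\circ f=\theta\circ\pi$ with $\theta\in\operatorname{Aut}(\Gamma)$. In particular, $\dim Y\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\pi$ exists. Then $\theta$ has infinitely many periodic points, so it has finite order. Choose an isolated periodic point $P$ at which $\pi$ is a smooth morphism, and choose $n$ with $f^n(P)=P$ and $\theta^n=\operatorname{id}$. Take local coordinates $t_1,\dots,t_{\dim Y}$ at $P$, with $t_1$ pulled back from $\Gamma$. Near $P$, the fixed locus of $f^n$ is defined by the $\dim Y-1$ equations $t_i\circ f^n=t_i$ for $i\ge2$. So $P$ is not isolated, a contradiction.
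\end{proof}

The next proposition does not require imprimitivity. Its main case is that of a surface automorphism with $d_1>1$, which has been studied by means of canonical heights in \cite{Ka08,Ab24}. We include a direct argument.

\begin{proposition}\label{prop:surface}
Let $f$ be an automorphism of $\A^3_{\QQ}$. If its isolated periodic points are not Zariski dense, then they have bounded height.
\end{proposition}

\begin{proof}
Let $Y$ be a positive-dimensional irreducible component of their closure. After passing to an iterate, $f$ restricts to an automorphism $\sigma$ of $Y$ with Zariski dense isolated periodic points. By Lemma \ref{lem:pencil}, $Y$ is a surface.

Suppose that $d_1(\sigma)=1$. By \cite[Theorem 0.2]{DF01}, either $\sigma$ preserves a fibration over a curve, or the degrees of its iterates are bounded. The first case is excluded by Lemma \ref{lem:pencil}. In the second, the pull-backs of the coordinates by the $\sigma^n$ are regular on $Y$ and have poles of bounded order at infinity. They therefore span a finite-dimensional space, and $\sigma$ is the restriction of a linear automorphism under some closed embedding of $Y$. The periodic points of a linear map have a common period. So $\sigma$ has finite order and no isolated periodic point, a contradiction.

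Thus $d_1(\sigma)>1=d_2(\sigma)$, and Theorem \ref{thm:xie}(1) applies to the closure of $Y$ in $\P^3$ and the hyperplane class. A big class is $\R$-linearly equivalent to an effective divisor. Hence there is a non-empty open set $U\subset Y$ such that
\begin{align}
(\alpha+\beta)h(P)&\le h(\sigma^q(P))+\alpha\beta\,h(\sigma^{-q}(P))+C,\label{eq:pt}\\
(\alpha+\beta)\deg\Gamma&\le\deg\sigma^q(\Gamma)+\alpha\beta\deg\sigma^{-q}(\Gamma)\label{eq:curve}
\end{align}
for all $P\in U(\QQ)$ and all irreducible curves $\Gamma\subset Y$ meeting $U$. Note that $\alpha+\beta>1+\alpha\beta$.

Let $\Gamma$ be one of the finitely many irreducible curves in $Y\setminus U$. If $\Gamma$ is periodic, it contains only finitely many isolated periodic points, by Lemma \ref{lem:pencil}. If not, then $\sigma^j(\Gamma)$ meets $U$ for all large $j$. The positive integers $\deg\sigma^j(\Gamma)$, $j\ge0$, are then unbounded, since otherwise \eqref{eq:curve} would fail at a large index where their upper limit is attained. Choose $j$ with $\deg\sigma^j(\Gamma)>2\deg\Gamma$. Comparing heights on the normalization of the closure of $\Gamma$ gives
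\begin{equation}\label{eq:oncurve}
h(\sigma^j(P))\ge2h(P)-C\qquad(P\in\Gamma(\QQ)).
\end{equation}

Now let $P\in Y$ be an isolated periodic point that has maximal height in its orbit. Either $P$ lies in a fixed finite set, or one of \eqref{eq:pt} and \eqref{eq:oncurve} applies to it. In each case $h(P)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Theorem \ref{thm:main} gives (3)$\Rightarrow$(1), and Proposition \ref{prop:surface} gives (1)$\Rightarrow$(2). Assume (2), and let $\mathcal B$ be the coordinate ring of $\A^3$.

Take $\pi\colon\A^3\dashrightarrow W$ as in the definition of imprimitivity. We may assume that $F=\pi^*\QQ(W)$ is algebraically closed in $\Frac\mathcal B$. Then $f^*F=F$, and $\dim W=2$ by Lemma \ref{lem:pencil}. Up to a constant, there is a unique non-zero derivation $\partial$ of $\mathcal B$ that kills $F$ and whose image lies in no proper principal ideal. By uniqueness, there is $a\in\QQ^\times$ such that
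\begin{equation}\label{eq:eigen}
\partial(u\circ f)=a\,(\partial u)\circ f\qquad(u\in\mathcal B).
\end{equation}

We claim that $\partial$ is locally nilpotent and that $a$ is not a root of unity. Choose a non-empty open set $\Omega\subset\A^3$ on which the vector field $\partial$ does not vanish and $\pi$ is a smooth morphism. Let $D$ bound the degrees of the closures of the fibers of $\pi|_\Omega$. Let $P\in\Omega$ be an isolated periodic point, of period $n$, and let $\Gamma\subset\A^3$ be the closure of the component of the fiber through $P$. It is smooth at $P$ and is the only irreducible curve through $P$ that is everywhere tangent to $\partial$. Hence $f^n(\Gamma)=\Gamma$.

Since $P$ is isolated, $f^n|_\Gamma$ has infinite order. It fixes $P$, so the smooth projective model of $\Gamma$ is $\P^1$. An automorphism of $\P^1$ of infinite order has at most two periodic points, and the places of $\Gamma$ at infinity are periodic. So the normalization of $\Gamma$ is $\A^1$. It has a coordinate $t$ with $t(P)=0$ and $t\circ f^n=\lambda t$, where $\lambda$ is not a root of unity.

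The rational function $r(t)=\partial t$ on $\Gamma$ is regular and non-zero at $t=0$. By \eqref{eq:eigen}, $\lambda r(t)=a^nr(\lambda t)$. It follows that $\lambda=a^n$ and then that $r$ is constant. The three coordinates restrict to polynomials in $t$ of degree at most $D$, so their images under $\partial^{D+1}$ vanish at $P$. Such points $P$ are Zariski dense, and the claim follows.

By Miyanishi's theorem \cite{Mi85}, the kernel $A$ of a non-zero locally nilpotent derivation of $\mathcal B$ is a polynomial ring in two variables. By Daigle and Kaliman \cite{DK09}, the non-zero ideal $I=A\cap\partial\mathcal B$ of $A$ is principal. Both $A$ and $I$ are preserved by $f^*$. Let $g$ be the induced automorphism of $\operatorname{Spec}A\simeq\A^2$. If $g$ were not a H\'enon map, it would be conjugate to a triangular map \cite{FM}, contrary to Lemma \ref{lem:pencil}.

A generator $u$ of $I$ satisfies $u\circ g=cu$ with $c\in\QQ^\times$. So the finite set of reduced exponents occurring in $u$ is $\tau$-invariant, and $u$ is constant by Lemma \ref{lem:basis}. Hence $\partial z=1$ for some $z\in\mathcal B$, which implies $\mathcal B=A[z]$. By \eqref{eq:eigen}, the polynomial $\f=z\circ f-az$ lies in $A$. Thus $f$ is a H\'enon extension in these coordinates. If $\f=\psi\circ g-a\psi$, then all periodic points lie on the surface $z=\psi$, contrary to (2).
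\end{proof}

\begin{remark}
A periodic point of a H\'enon extension is determined by its projection to $\A^2$, which has bounded height. So Theorem \ref{thm:class} shows that an imprimitive automorphism of $\A^3$ has only finitely many isolated periodic points over any number field. For these maps, this is the weaker form of Conjecture \ref{conj} discussed in \cite[Section 1]{MS}.
\end{remark}

\subsection{A primitive quadratic automorphism}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
An orbit of $f$ is a sequence of points $(x_{k-1},x_k,z_k)$ with
\[
x_{k+1}=x_{k-1}-x_k^2+z_k,\qquad z_{k+1}=2z_k-x_k .
\]
Put $q_n=2^n-1$. For sequences of period $n$, the second recursion is equivalent to $q_nz_k=\sum_{i=0}^{n-1}2^{n-1-i}x_{k+i}$. Setting $X_k=q_nx_k$, we identify $\Per_n(f)$ with the set of solutions of
\begin{equation}\label{eq:quad}
X_k^2=\sum_{i=0}^{n-1}2^{n-1-i}X_{k+i}+q_n(X_{k-1}-X_{k+1})\qquad(k\in\Z/n\Z).
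\end{equation}
As in Lemma \ref{lem:basis}, the $\Z$-algebra defined by these equations is free on the $2^n$ square-free monomials. So $\#\Per_n(f)\le2^n$. By flatness, every solution over $\FF_p$ lifts to an integral solution over $\QQ_p$.

Let $n\ge2$, and let $p$ be a prime dividing $q_n$. Modulo $p$, the system \eqref{eq:quad} becomes
\[
X_k^2=2^k\sum_{j=0}^{n-1}2^{-1-j}X_j\qquad(0\le k<n).
\]
Choose $\rho_k\in\FF_p$ with $\rho_k^2=2^k$. For $\epsilon\in\{\pm1\}^n$ with $\epsilon_0=1$, put $T_\epsilon=\sum_j2^{-1-j}\epsilon_j\rho_j$. Then $X_k=\epsilon_k\rho_kT_\epsilon$ is a solution. As $p$ is odd, changing $\epsilon_1$ changes $T_\epsilon$. So $T_\epsilon\ne0$ for at least $2^{n-2}$ choices of $\epsilon$, and these give distinct solutions with $X_0\ne0$. Hence at least $2^{n-2}$ points of $\Per_n(f)$ satisfy $|x_0|_p=|q_n|_p^{-1}$. Summing over $p$ in \eqref{eq:height}, we get
\[
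\sum_{P\in\Per_n(f)}h(P)\ge2^{n-2}\log q_n ,
\]
which gives the bound on the average.

If $f$ were imprimitive, it would be conjugate to a H\'enon extension by Theorem \ref{thm:class}. Its differentials at the fixed points would then have a common eigenvalue $a$. At the fixed point $(y,y,y)$, where $y\in\{0,1\}$, the characteristic polynomial is $t(t+2y)(t-2)+2$. The difference of these two polynomials is $2t(t-2)$, and neither vanishes at $0$ or $2$. So they have no common root, and $f$ is primitive.
\end{proof}

\section{Affine extensions of cohomologically hyperbolic maps}\label{sec:general}

We conclude with Theorem \ref{thm:general}. As in Section \ref{sec:finite}, we choose coordinates at the two ends of a long orbit segment. Theorem \ref{thm:xie}(1) takes the place of Lemma \ref{lem:max}.

Let $b=\dim X$, and fix a transcendence basis $t_1,\dots,t_b$ of $\QQ(X)$. Take $q,\alpha,\beta$ from Theorem \ref{thm:xie}(1), and put $\zeta_m=\sum_{i=0}^{m-1}a^{m-1-i}\f\circ g^i$.

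\begin{lemma}\label{lem:degree}
Let $m$ be a positive multiple of $q$, and put $\rho=1+b(2b)^b$. There are integers $l\ge0$ and $k\ge l+m$, and algebraically independent functions $y_1,\dots,y_b$ among the $t_i$ and the $t_i\circ g^k$, such that the irreducible polynomial $\Phi(Y,T)$ with $\Phi(y,\zeta_m\circ g^l)=0$ satisfies $\deg\Phi\le\rho\deg_T\Phi$.
\end{lemma}

\begin{proof}
We compute on sufficiently high smooth birational models of $X$. Write $D\le D'$ if $D'-D$ is pseudo-effective. This relation is preserved by $g^*$, and it gives an inequality of numbers after intersection with $b-1$ nef classes. For $u\in\QQ(X)$, let $D(u)$ be the class of the polar divisor of $u$ on a model where $u$ is a morphism to $\P^1$. It is nef, and $D(u+u')\le D(u)+D(u')$.

Put $L_j=\sum_iD(t_i\circ g^j)$. Since $L_0$ and $H$ are big, we have $H\le CL_0$ and $D(\f\circ g^i)\le CH$ for $0\le i<q$. For an integer $\ell\ge1$, put
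\[
l=q\ell,\qquad k=m+2l=qJ,\qquad N=L_0+L_k,\qquad u_j=H_{qj}\cdot N^{b-1}\ge0 .
\]
The class $N$ is nef and big, and $u_0+u_J\le CN^b$. Here and below, $C$ is independent of $m$ and $\ell$. Theorem \ref{thm:xie}(1) gives
\[
(\alpha+\beta)u_j\le u_{j+1}+\alpha\beta u_{j-1}\qquad(j\ge1).
\]
The sequence $u_j-\beta^ju_0-\alpha^{j-J}u_J$ (with $\beta^0=1$) satisfies the same inequality and is non-positive at $j=0$ and $j=J$. As $\alpha+\beta>1+\alpha\beta$, it cannot have a positive maximum in between. Hence $u_j\le C(\beta^\ell+\alpha^{-\ell})N^b$ for $\ell\le j\le J-\ell$. For $\zeta=\zeta_m\circ g^l$ we deduce
\[
D(\zeta)\cdot N^{b-1}\le C\sum_{j=\ell}^{J-\ell-1}u_j\le Cm(\beta^\ell+\alpha^{-\ell})N^b .
\]
Fix $\ell$ so large that the right-hand side is at most $N^b$.

The class $N$ is a sum of $2b$ classes of the form $D(u)$. Expanding $N^b$, we find $y_1,\dots,y_b$ among the $t_i$ and the $t_i\circ g^k$ with
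\[
\delta:=D(y_1)\cdots D(y_b)\ge(2b)^{-b}N^b>0 .
\]
These functions are algebraically independent. Let $\kappa$ be the degree of the map $(y,\zeta)$ from $X$ to the hypersurface $\Phi=0$ in $(\P^1)^{b+1}$. By the projection formula, $\kappa\deg_T\Phi=\delta$ and
\[
\kappa\deg_{Y_i}\Phi=D(\zeta)\cdot\prod_{j\ne i}D(y_j)\le D(\zeta)\cdot N^{b-1}\le(2b)^b\delta .
\]
Adding the partial degrees gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) We may assume that $h_H\ge0$ and $B\ge0$. Choose a non-empty open set $X^\circ\subset X$ and a constant $C_1>0$ such that the $t_i$ are regular on $X^\circ$ and $h(t_i(x))\le C_1(h_H(x)+1)$ there. Put $B'=bC_1(B+1)+2B$. Choose a multiple $m$ of $q$ with
\[
m\,h(a)>2^{b+3}\rho(B'+b+2),
\]
and take $l,k,y,\Phi$ from Lemma \ref{lem:degree}.

Write $z_j=z\circ f^j$. The function $z_l$ is transcendental over $\QQ(X)$, and $z_{l+m}=a^mz_l+\zeta_m\circ g^l$. We apply Lemma \ref{lem:interp} with $\gamma=a^m$ and the height bound $B'$. By Remark \ref{rem:nonzero}, the rational function $G=\Psi(y,z_l,z_{l+m})$ is non-zero.

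Let $W$ be a non-empty open set of points $P$ such that $G(P)\ne0$ and such that $P,\dots,f^k(P)$ are defined and lie in $X^\circ\times\A^1$. If all these points had height at most $B$, then $(y,z_l,z_{l+m})(P)$ would be a zero of $\widetilde\Phi$ of height at most $B'$. This would force $G(P)=0$.

(2) Choose a small open set $V\subset X$ on which $g$ is a morphism and $\f$ is regular. Formula \eqref{eq:lift} lifts each periodic orbit of $g$ in $V$ to a unique periodic orbit of $f$. Let $\Sigma$ be the union of these lifts. By Theorem \ref{thm:xie}(2), it consists of isolated periodic points and has Zariski dense image in $X$.

Suppose that $\Sigma$ is not Zariski dense. Let $Z$ be the union of the components of its closure that dominate $X$. Then $Z\to X$ is generically finite of some degree $e\ge1$, and $f$ maps the general points of $Z$ into $Z$. For general $x\in X$, the injective map $z\mapsto az+\f(x)$ therefore sends the $e$ points of $Z$ over $x$ onto the $e$ points over $g(x)$. Their mean defines a function $\psi\in\QQ(X)$ with $\psi\circ g=a\psi+\f$, contrary to the hypothesis. So $\Sigma$ is Zariski dense.

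Given $B$ and a non-empty open set $U\subset X\times\A^1$, take $k$ and $W$ from (1). There is $P\in\Sigma\cap W$ with $f^j(P)\in U$ for $0\le j\le k$. One of these points is an isolated periodic point in $U$ of height greater than $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab24} M.~Abboud, \emph{Rigidity of periodic points for loxodromic automorphisms of affine surfaces}, arXiv:2406.11510.

\bibitem{Ba75} A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press, 1975.

\bibitem{BLS} E.~Bedford, M.~Lyubich and J.~Smillie, \emph{Distribution of periodic points of polynomial diffeomorphisms of $\C^2$}, Invent. Math. \textbf{114} (1993), 277--288.

\bibitem{Bou} T.~Bousch, \emph{Alg\`ebres de H\'enon}, unpublished manuscript, available on the author's web page.

\bibitem{DK09} D.~Daigle and S.~Kaliman, \emph{A note on locally nilpotent derivations and variables of $k[X,Y,Z]$}, Canad. Math. Bull. \textbf{52} (2009), 535--543.

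\bibitem{Den95} L.~Denis, \emph{Points p\'eriodiques des automorphismes affines}, J. Reine Angew. Math. \textbf{467} (1995), 157--167.

\bibitem{DF01} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem{FM} S.~Friedland and J.~Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem{Ka08} S.~Kawaguchi, \emph{Projective surface automorphisms of positive topological entropy from an arithmetic viewpoint}, Amer. J. Math. \textbf{130} (2008), 159--186.

\bibitem{Mar00} S.~Marcello, \emph{Sur les propri\'et\'es arithm\'etiques des it\'er\'es d'automorphismes r\'eguliers}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{331} (2000), 11--16.

\bibitem{MS} Y.~Matsuzawa and K.~Sano, \emph{On the height boundedness of periodic and preperiodic points of dominant rational self-maps on projective varieties}, arXiv:2603.09010.

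\bibitem{MW} Y.~Matsuzawa and L.~Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. \textbf{377} (2024), 6311--6340.

\bibitem{Mi85} M.~Miyanishi, \emph{Normal affine subalgebras of a polynomial ring}, in: Algebraic and Topological Theories (Kinosaki, 1984), Kinokuniya, Tokyo, 37--51.

\bibitem{Sil07} J.~H.~Silverman, \emph{The Arithmetic of Dynamical Systems}, Graduate Texts in Mathematics 241, Springer, 2007.

\bibitem{St80} R.~P.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

\bibitem{Xie} J.~Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\bibitem{Zh95} S.~Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
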